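\documentclass[twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Following the neutrino out of the jet: guaranteed gains and an electroweak limit for Higgs and top taggers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks identify boosted $H\to\ell\nu q\bar q$ and $t\to\ell\nu b$ decays from the particles in a single jet. We determine analytically what is gained by adding the missing transverse momentum. At large boost and with ideally measured momenta, a transverse-mass cut at least doubles the top quark rejection of \emph{every} Higgs tagger that only uses the jet, with no loss of signal. The factors $100-300$ of Feature Extended Supervised Tagging thus become at least $200-600$, and the same gain applies to later networks. For top quarks versus QCD jets we obtain the efficiency of a second cut in closed form. Assuming a Gaussian resolution of 20 GeV, it turns a rejection of $2\times10^4$ at efficiency 0.995 into $1.6\times10^6$ at efficiency 0.5. Such QCD figures leave out $W$ emission from light quarks. We derive the optimal tagger against this background at leading order, and prove that at that order no tagger using only the jet kinematics can reject quark jets by more than $7.7\times10^4$ at top efficiency 0.5. Adding the neutrino momentum fraction strictly improves on all such taggers. No simulation is used.
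\end{abstract}

\maketitle

\section{Introduction}

Higgs bosons and top quarks produced at the Large Hadron Collider with TeV momenta decay into a single large-radius jet. In their semileptonic modes this jet contains an energetic charged lepton, which is a powerful handle against QCD jets~\cite{TW,RT,Brust,CGR}. Feature Extended Supervised Tagging (FEST)~\cite{FEST} combines the lepton kinematics with jet substructure. At signal efficiency 0.5 it rejects light jets by factors between $4.8\times10^4$ and $5.5\times10^5$, and in Higgs tagging it rejects top quarks by $100-300$.

Networks acting on the jet constituents have since taken the lead. On the JetClass benchmark, ParT~\cite{ParT} and L-GATr~\cite{LGATr} reject QCD jets by about $1.6\times10^4$ and $2\times10^4$ while keeping 0.995 of the $t\to\ell\nu b$ jets. Related taggers have been built by CMS~\cite{CMSParT} and for future colliders~\cite{FCC}. For hadronic decays, the best possible performance has been studied with generative models~\cite{limit} and with matrix elements~\cite{Larkoski}.

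The purpose of this paper is to improve on jet-based taggers in a way that does not depend on their architecture or training. We do so with the missing transverse momentum. The variables involved are known. The transverse mass is a lower bound on the parent mass~\cite{BGL}, and the missing momentum has been used for boosted top quarks~\cite{PST,tau}, for $W$ bosons inside jets~\cite{Krauss} and for boosted $H\to WW^*$~\cite{CMSHWW}. Our contribution is to calculate gains that hold whichever network is used.

We also find how far a top tagger can go. A light quark may radiate a real $W$ boson and imitate a top decay. This background was simulated in Ref.~\cite{RT}, and its effect on hadronic top tagging in Ref.~\cite{HST}. We are not aware of a previous calculation of the likelihood ratio for the semileptonic case, nor of a bound valid for all taggers.

\section{Modelling the jet samples}
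\label{sec:2}

Let $J$ be the jet four-momentum, including the lepton, and $m$ its mass. We define
\begin{equation}
z=\frac{p_{T\ell}}{p_{TJ}}\,,\quad r=\frac{p_{T\nu}}{p_{TJ}}\,,\quad s=(J+p_\nu)^2\,,
\end{equation}
and $\bar z=1-z$. We work at leading power in the jet opening angle, with narrow widths for the top quark and for on-shell $W$ bosons. The inputs are $m_H=125$ GeV, $m_t=172.5$ GeV, $m_W=80.4$ GeV, $\alpha_2=g^2/4\pi=0.0339$, and $B=\text{Br}(W\to\ell\nu)=0.108$ per flavour. Our assumptions are:
\begin{itemize}
\item[(a)] The joint distribution of the jet constituents and the neutrino is invariant under rotations about the jet axis. This is the case in the collinear limit for parents without transverse polarisation.
\item[(b)] The missing transverse momentum is that of the neutrino. Measurement errors are included only where stated.
\item[(c)] A Higgs jet contains only Higgs decay products. A top jet contains all the visible top decay products, and possibly any amount of additional radiation.
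\end{itemize}

A \emph{jet-only} tagger is any acceptance probability $T\in[0,1]$, preselection included, that depends only on the jet constituents. By (a), averaging $T$ over rotations about the jet axis does not change any efficiency. We may therefore take $T$ to be rotation invariant, as FEST already is at leading power.

\section{Building the taggers}
\label{sec:3}

\emph{Higgs tagger.} We accept a jet if $T$ accepts it and $M_T\le m_H$. Here $M_T^2$ is the minimum of $(J+p_\nu)^2$ over the unmeasured neutrino momentum along the beam~\cite{BGL}.

Boost along the beam until the jet has zero rapidity. The neutrino then has components $p_\parallel$ along the jet, $K\cos\chi$ along the beam and $K\sin\chi$ in the remaining direction, and
\begin{equation}
M_T^2-m^2=2E_J\sqrt{p_\parallel^2+K^2\sin^2\chi}-2p_{TJ}\,p_\parallel\,.
\label{ec:MT}
\end{equation}
The square root is concave in $\sin^2\chi$, so it is at least $E_\nu\sin^2\chi+|p_\parallel|\cos^2\chi$. Using $s-m^2=2(E_JE_\nu-p_{TJ}p_\parallel)$ and $E_J\ge p_{TJ}$, we get
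\begin{equation}
M_T^2-m^2\ \ge\ (s-m^2)\sin^2\chi\,.
\label{ec:key}
\end{equation}

\emph{Top tagger against QCD jets.} We accept a jet if $T$ accepts it and $|k|>k_0$, where $k$ is the component of the missing transverse momentum perpendicular to the lepton.

\emph{Top tagger against $W$ emission.} At leading order the jets from $t\to b\ell\nu$ and from $q\to q'\ell\nu$ both consist of a lepton and a massless quark. Up to boosts and rotations they are described by $z$ and $m$. Define
\begin{gather}
\mu=m^2/m_t^2\,,\quad y=m_W^2/m_t^2\,,\quad \beta=m_W/m\,,\notag\\
e_b=1-y\,,\quad e_\ell=\mu+y\,,\quad N=e_b^2\,(1+2y)\,.
\end{gather}
The following densities are derived in Appendix~\ref{sec:a}. For unpolarised top quarks, the probability per unit $z$, $\ln m^2$ and $r$ is
\begin{align}
\hat\rho_t&=\frac{6(e_b-\mu)e_\ell}{\pi N(1+r)^2\sqrt{(r-r_-)(r_+-r)}}\,,\notag\\
r_\pm&=\frac1\mu\Big[\sqrt{(e_b-\mu)z}\pm\sqrt{y\bar z}\Big]^2,
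\label{ec:rthat}
\end{align}
for $\mu<e_b$ and $r_-<r<r_+$, and zero otherwise. Its integral over $r$ is
\begin{gather}
\rho_t=\frac{6\mu^2(e_b-\mu)e_\ell\,C}{N\,Y^{3/2}}\,,\label{ec:rt}\\
C=e_bz+e_\ell\bar z\,,\quad Y=C^2-4y(e_b-\mu)z\bar z\,.\notag
\end{gather}

For an unpolarised light quark the corresponding probability, per lepton flavour, is $\kappa\hat\rho_f$, with
\begin{equation}
\kappa=\frac{\alpha_2B}{8\pi}=1.46\times10^{-4}\,,\quad
\hat\rho_f=\frac{3I_f}{(z+r)^2(1+r)^3}\,.
\label{ec:rfhat}
\end{equation}
The label $f=u$ covers $u$, $c$ and their antiquarks, and $f=d$ covers $d$, $s$ and their antiquarks. With $F=z+r+\beta^2$, $G=\beta\sqrt{\bar zr}$ and $\Delta=\sqrt{F^2-4G^2}$,
\begin{align}
I_f={}&\frac{(q_2+q_0)^2}{\Delta(F+\Delta)}+\frac{(q_2-q_0)^2}{F(F+\Delta)}\notag\\
&+\frac{[Fq_1-2G(q_2-q_0)]^2}{F\Delta^3}\,,
\label{ec:I}
\end{align}
where
\begin{equation}
(q_2,q_1,q_0)=\begin{cases}\big(r(1+r),\,G(1+z+r),\,z\bar z\big), & u\,,\\
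\big(\bar zr,\,G,\,z(1+r)\big), & d\,.\end{cases}
\label{ec:q}
\end{equation}
We write $\rho_f=\int_0^\infty dr\,\hat\rho_f$.

Consider taggers that use neither the quark flavour nor the lepton charge. By the Neyman--Pearson lemma~\cite{NP}, the best jet-only tagger of this kind is a cut on $\rho_t/\rho_f$, and the best one that also knows $r$ is a cut on $\hat\rho_t/\hat\rho_f$. For a mixture of quarks the denominators are averaged over $f$. These taggers need no training and apply at any $p_T\gg m_t$.\footnote{The densities are probabilities per parent particle. They also describe jets at fixed $p_{TJ}$ if the parent spectrum is flat in $\ln p_T$, in which case $p_{TJ}$ carries no information. For a spectrum $d\sigma/dp_T\propto p_T^{-n}$, multiply all $\hat\rho$ by $(1+r)^{1-n}$ and normalise $\hat\rho_t$ again. The numbers in Section~\ref{sec:5} are for $n=1$. Steeper spectra reduce $W$ emission at fixed $p_{TJ}$.}

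\section{Tagger performance}
\label{sec:4}

We begin with Higgs bosons versus top quarks. Take any jet-only tagger that includes the preselection $m\ge40$ GeV of Ref.~\cite{FEST}, with efficiencies $\varepsilon_H$ and $\varepsilon_t$. Under assumptions (a)--(c), the extended tagger has
\begin{equation}
\varepsilon_H'=\varepsilon_H\,,\qquad \varepsilon_t'\le\tfrac12\,\varepsilon_t\,.
\label{ec:main}
\end{equation}

The first equality holds because Higgs jets have $M_T^2\le s\le m_H^2$. Top jets with $m>m_H$ always fail the cut. The remaining ones have $s\ge m_t^2$, so by (\ref{ec:key}) they can pass only if
\begin{equation}
\sin^2\chi\le\frac{m_H^2-m^2}{m_t^2-m^2}\,.
\label{ec:chi}
\end{equation}
A rotation about the jet axis shifts $\chi$ and leaves $T$, $m$ and $s$ unchanged. Hence $\chi$ is uniformly distributed among the tagged jets of a given mass, and the fraction that survives is at most
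\begin{equation}
\gamma(m)=\frac2\pi\arcsin\sqrt{\frac{m_H^2-m^2}{m_t^2-m^2}}\,.
\end{equation}
The right-hand side of (\ref{ec:chi}) decreases with $m$ and equals 0.498 at 40 GeV. Thus $\gamma<1/2$, which proves (\ref{ec:main}).

No matrix element has been used, so the result holds for any number of partons in the jet and at every working point. The guaranteed gain $1/\gamma$ rises to 2.3, 2.8 and 5.5 at $m=80$, 100 and 120 GeV. Applied to FEST, (\ref{ec:main}) turns top rejections of $100-300$ into at least $200-600$. It applies in the same way to the networks of Refs.~\cite{ParT,LGATr,CMSParT}. In the reverse direction, the cut $M_T>m_H$ keeps at least half of the preselected top jets and no Higgs jets.

A similar bound covers every background with an on-shell leptonic $W$, including $W$ emission from light partons and top jets that have lost their $b$ quark. Let $m_X$ be the mass of the jet without the lepton. In the jet rest frame $E_\ell=(m^2-m_X^2)/2m$, $E_\nu=(s-m^2)/2m$ and $m_W^2\le4E_\ell E_\nu$. Together with (\ref{ec:key}), passing the cut requires
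\begin{align}
\sin^2\chi&\le\frac{(m_H^2-m^2)(m^2-m_X^2)}{m^2m_W^2}\notag\\
&\le\frac{(m_H-m_X)^2}{m_W^2}\,.
\end{align}
The rejection therefore grows by at least 2.6 for $m_X\ge m_W$. This is the relevant region for Higgs decays in which the hadronic $W$ is on shell.

Errors in the missing momentum weaken these guarantees. At leading power, (\ref{ec:MT}) shows that the cut is the disc $(v-E_H)^2+K^2\sin^2\chi\le E_H^2$, with $v=mr$ and $E_H=(m_H^2-m^2)/2m$. Likewise, $K^2=v(2E-v)$ with $E=(s-m^2)/2m$. Suppose that the measured point $(v,K\sin\chi)$ lies within $\delta$ of the true one. Enlarging the radius by $\delta$ keeps all the signal, and a top jet can then pass only if its true point lies within radius $E_H+2\delta$. This still forces $\sin^2\chi\le1/2$ whenever
\begin{equation}
\tfrac12v^2+(E-2E_H)\,v\ge4\delta(E_H+\delta)\,.
\end{equation}
At $m=100$ GeV, the factor of two is retained for $r\ge0.28$ if $\delta=10$ GeV, and for $r\ge0.55$ if $\delta=20$ GeV. For softer neutrinos we have no guarantee.

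We now turn to top quarks versus QCD jets whose leptons come from hadron decays, and include the resolution from the start. For unpolarised top quarks at leading order, Appendix~\ref{sec:a} gives
\begin{equation}
P(|k|<k_0)=c-c(1-c^2)\Big[\frac{A_1}2+\frac{A_2}4(1-3c^2)\Big],
\label{ec:k}
\end{equation}
with $c=k_0/(k_0^2+m_W^2)^{1/2}$, $A_1=0.215$ and $A_2=0.111$. The density of $k$ is even and decreases with $|k|$, so an independent measurement error can only reduce this probability. For $k_0=50$ GeV it equals 0.486. Whatever the correlation between $T$ and $k$, the cut therefore leaves
\begin{equation}
\varepsilon_t'\ge\varepsilon_t-0.486\,,
\end{equation}
which exceeds 0.5 for any tagger with $\varepsilon_t\ge0.99$.

In QCD jets the role of $m_W$ is played by a hadron mass, and $k$ is mostly a resolution effect. We \emph{assume} that among tagged QCD jets $k$ is Gaussian with zero mean and width $\sigma_k$.\footnote{In an experiment this model would be replaced by the measured tail fraction, see for example Ref.~\cite{CMSMET}. The widths used here are illustrative.} The rejection is then multiplied by $1/\text{erfc}(k_0/\sqrt2\sigma_k)$. Starting from the L-GATr working point, we obtain for $\varepsilon_t'\ge0.5$
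$$
\begin{array}{ccc}
\sigma_k\ (\text{GeV}) & \text{gain} & \text{QCD rejection}\\[1mm]
20 & 80 & 1.6\times10^6\\
25 & 22 & 4.4\times10^5\\
30 & 10 & 2.1\times10^5
\end{array}
$$
These figures include both lepton flavours. Adding the electron and muon mistag rates of Ref.~\cite{FEST} gives a rejection of $4.4\times10^4$ at the same efficiency.

This comparison is only indicative. It combines different samples, and a selection on the visible jet $p_T$ would modify (\ref{ec:k}). Moreover, the rejection of L-GATr alone at $\varepsilon_t=0.5$ is not known to us, and we do not claim to exceed it.

\section{Comparison with the best jet-only tagger}
\label{sec:5}

Rejections of this size are meaningful only if $W$ emission is also under control. In Appendix~\ref{sec:b} we prove that
\begin{equation}
\rho_t\le5.6\,\rho_f\qquad(f=u,d)
\label{ec:L}
\end{equation}
for all $z$ and all $m\ge40$ GeV. Multiply this inequality by $T$ and integrate. It follows that every jet-only tagger blind to flavour and charge, with this preselection, has a quark mistag rate $\varepsilon_q\ge\kappa\,\varepsilon_t/5.6$ at leading order. In particular,
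\begin{equation}
\varepsilon_q^{-1}\le7.7\times10^4\quad\text{for}\quad\varepsilon_t=0.5\,,
\label{ec:ceil}
\end{equation}
per lepton flavour and independently of $p_T$. Leptons from hadron decays only add to $\varepsilon_q$. For a sample with quark fraction $f_q$, the limit is divided by $f_q$.

The muon-channel rejection of $5.5\times10^5$ in Ref.~\cite{FEST} is compatible with (\ref{ec:ceil}) only if $f_q\le0.14$. There is no contradiction, because that figure refers to a dijet sample, and $Wjj$ production is treated there as a separate background in the $Z'$ example. But it cannot be read as the rejection of Standard Model quark jets. To go beyond (\ref{ec:ceil}), a tagger must use further information, such as $b$ tagging, the lepton charge, the QCD radiation pattern or the neutrino.

The bound is not tight. To estimate the actual optimum, we divide the top sample into 16 cells of equal probability, using quartiles of $m$ and then of $z$ at fixed $m$. Table~\ref{tab:L} gives $\rho_f/\rho_t$ at the cell medians. Accepting the eight best cells yields $\varepsilon_q\approx9.1\,\kappa/16$ for $f=u$ and $10.0\,\kappa/16$ for $f=d$. Both correspond to a rejection of about $10^4$. This is a coarse quadrature done by hand, and none of our bounds relies on it.

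\begin{table}[t]
\begin{center}
\begin{tabular}{c|ccc|ccc|ccc}
$m$ (GeV) & $z$ & $u$ & $d$ & $z$ & $u$ & $d$ & $z$ & $u$ & $d$\\ \hline
53 & 0.22 & 3.8 & 1.9 & 0.35 & 3.0 & 1.6 & 0.60 & 3.6 & 2.3\\
86 & 0.28 & 2.7 & 1.9 & 0.48 & 1.5 & 1.3 & 0.76 & 1.0 & 1.3\\
109 & 0.33 & 2.0 & 1.8 & 0.56 & 0.9 & 1.1 & 0.83 & 0.5 & 0.9\\
131 & 0.38 & 2.0 & 2.1 & 0.62 & 0.8 & 1.2 & 0.87 & 0.4 & 0.8
\end{tabular}
\caption{Approximate values of $\rho_u/\rho_t$ and $\rho_d/\rho_t$. The four cells with the softest leptons, where the background is largest, are omitted.}
\label{tab:L}
\end{center}
\end{table}

The tagger based on $\hat\rho_t/\hat\rho_f$ is strictly better than the jet-only optimum at every efficiency $\varepsilon_t>0$. Indeed, $\hat\rho_t$ vanishes outside $[r_-,r_+]$, whereas $\hat\rho_f$ is positive for all $r>0$. Restricting any jet-only tagger to that interval preserves $\varepsilon_t$ and lowers $\varepsilon_q$, and the likelihood ratio does at least as well as this restriction.

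\section{Example: $Z'\to ZH$}

In the search studied in Ref.~\cite{FEST}, the window around 2 TeV contains $n_s=7.4$ signal events and $n_b=4.66$ background events, of which 1.87 come from $t\bar t$. At leading power the selection is invariant under rotations about the Higgs candidate axis. If (a)--(c) hold for the selected events, the $M_T$ cut keeps all the signal and at most half of the $t\bar t$ events.

Taking no credit for the other backgrounds, this leaves $n_b\le3.73$. The single-bin significance $[2(n_s+n_b)\ln(1+n_s/n_b)-2n_s]^{1/2}$~\cite{Cowan} rises from 2.85 to at least 3.08. This is equivalent to 17\% more luminosity, and requires no retraining.

\section{Concluding remarks}

Under the assumptions of Section~\ref{sec:2}, every jet-only Higgs tagger can be extended so as to at least double its top rejection at unchanged efficiency. For top tagging against $W$ emission, we have given the optimal leading-order discriminant and a limit on all flavour- and charge-blind jet-only taggers. We have also given an explicit extension that outperforms all of them.

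These are analytic results in an idealised setting, and we have not demonstrated an improvement on a simulated benchmark. Pile-up, grooming, jet mass resolution and additional neutrinos violate assumptions (b) and (c). The gain against QCD jets depends on the assumed resolution, and the limit (\ref{ec:ceil}) receives QCD corrections that we have not computed. We have not improved the separation of Higgs bosons from jets whose leptons come from hadron decays. Future benchmarks should include $W$ emission, since at leading order its rate exceeds the best quoted QCD mistag rates.

\appendix
\section{Signal and background densities}
\label{sec:a}

Let $n$ be a null vector opposite to the jet, so that momentum fractions are ratios of products with $n$. We denote the outgoing quark by $q$, and set $p_W=p_\ell+p_\nu$ and $P=J+p_\nu$. Expand the neutrino spinor as $|\nu\rangle=\alpha|\ell\rangle+\beta|q\rangle$, with $\beta>0$. Then
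\begin{gather}
s_{\ell\nu}=\beta^2m^2\,,\quad s=m^2S\,,\quad S=1+|\alpha|^2+\beta^2\,,\notag\\
r=|w|^2\,,\quad w=\alpha\sqrt z+\beta\sqrt{\bar z}\,,
\end{gather}
where the phases are chosen so that $\langle\ell n\rangle$ and $\langle qn\rangle$ are positive.

\emph{Top decay.} The $W$ and top mass shells fix $\beta^2=y/\mu$ and $|\alpha|^2=(e_b-\mu)/\mu$. The squared matrix element is proportional to $(p_q\cdot p_\nu)(P\cdot p_\ell)$, and phase space is flat in $\mu$. The density of $\mu$ is therefore
\begin{equation}
p(\mu)=6(e_b-\mu)e_\ell/N\,.
\label{ec:mu}
\end{equation}
The direction of $n$ is isotropic in the top rest frame. In the jet rest frame its solid angle is $dz\,d\varphi/2\pi$, with $\varphi=\arg\alpha$, and aberration supplies the weight
\begin{equation}
\frac s{m^2}\left(\frac{n\cdot J}{n\cdot P}\right)^2=\frac1{\mu(1+r)^2}\,.
\end{equation}
Changing variables from $\varphi$ to $r$ gives (\ref{ec:rthat}). Since $\mu(1+r)=C+\sqrt{C^2-Y}\cos\varphi$, averaging over $\varphi$ instead gives (\ref{ec:rt}).

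\emph{Distribution of $k$.} Let $\xi=p_{T\ell}/p_{TW}$. In the collinear limit $k=m_W\sqrt{(1-\xi)/\xi}\,\sin\chi'$, with $\chi'$ uniform by (a). In the $W$ rest frame $1-2\xi=\cos\theta_{\ell n}$ and $\mu=e_b(1-\cos\theta_{\ell q})/2$. By (\ref{ec:mu}), the density of $\cos\theta_{\ell q}$ is proportional to $1+2y+3yP_1-e_bP_2$, where $P_l$ are Legendre polynomials. In the same frame
\begin{equation}
\cos\theta_{nq}=1-\frac{2y(1-x)}{e_b\,x}\,,
\end{equation}
with $x=n\cdot p_W/n\cdot P$ uniform in $[y,1]$. From $\langle1/x\rangle=-\ln y/e_b$ and $\langle1/x^2\rangle=1/y$ we get $\langle P_1(\cos\theta_{nq})\rangle=0.472$ and $\langle P_2(\cos\theta_{nq})\rangle=0.204$. By the addition theorem, the density of $\xi$ is
\begin{equation}
1+A_1P_1(1-2\xi)-A_2P_2(1-2\xi)\,,
\end{equation}
with $A_1=0.472\times3y/(1+2y)$ and $A_2=0.204\times e_b/(1+2y)$.

A normalised term $(j+1)\xi^j$ gives $k$ a density proportional to $(k^2+m_W^2)^{-j-3/2}$. In the variable $c=|k|/(k^2+m_W^2)^{1/2}$, this is a density proportional to $(1-c^2)^j$. Summing the terms $j=0,1,2$ gives (\ref{ec:k}). The density of $k$ is then proportional to $(0.865+0.656c^2-0.417c^4)(1-c^2)^{3/2}$, which decreases with $c$.

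\emph{$W$ emission.} The collinear amplitude is the sum of emission from the outgoing line and eikonal emission from the rest of the process,
\begin{equation}
\frac{\langle q|\,j\,P\,|n\rangle}{s}-\frac{n\cdot j}{n\cdot p_W}\langle qn\rangle=2\sqrt{2n\cdot J}\,\mathcal A_f\,.
\end{equation}
It vanishes under $j\to p_W$, as gauge invariance requires. The lepton current is $j^\lambda=\langle\nu|\gamma^\lambda|\ell]$ for $f=u$ and $\langle\ell|\gamma^\lambda|\nu]$ for $f=d$. Antiquarks follow by CP. The Fierz identity gives
\begin{align}
\mathcal A_u&=\frac{\alpha(\sqrt{\bar z}+\beta w)}S-\frac{\sqrt{z\bar z}\,w}{z+r}\,,\notag\\
\mathcal A_d&=\frac{\alpha^*\sqrt{\bar z}-\beta\sqrt z}S-\frac{\sqrt{z\bar z}\,w^*}{z+r}\,.
\end{align}
Put $w=\sqrt r\,e^{i\psi}$, so that $zS=F-2G\cos\psi\equiv D$. Bringing the two terms over a common denominator,
\begin{equation}
|\mathcal A_f|=\frac{\beta\sqrt z\,|Q_f|}{(z+r)D}\,,\quad Q_f=q_2e^{2i\psi}-q_1e^{i\psi}-q_0\,,
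\end{equation}
with the coefficients (\ref{ec:q}).

The emission probability is the product of four factors:
\begin{itemize}
\item $1/2$, the probability of the chirality that couples to the $W$;
\item $g^4|\mathcal A_f|^2/(1+r)$, the squared amplitude relative to the one without emission;
\item $48\pi^2B\,\delta(\beta^2m^2-m_W^2)/(g^2m_W^2)$, the squared $W$ propagator;
\item the collinear phase space
$$\frac1{(1+r)^2}\,\frac{dz\,dm^2}{16\pi^2}\,\frac{m^2\,d\beta^2\,d^2\alpha}{16\pi^3}\,,$$
whose first factor is the Jacobian between the invariant measures of $J$ and $P$.
\end{itemize}
With $d^2\alpha=dr\,d\psi/2z$, this yields (\ref{ec:rfhat}) with $I_f=\langle|Q_f|^2/D^2\rangle_\psi$. To obtain (\ref{ec:I}), write
$$|Q_f|^2=[(q_2-q_0)\cos\psi-q_1]^2+(q_2+q_0)^2\sin^2\psi\,,$$
and use that $D^{-2}$, $D^{-2}\cos\psi$ and $D^{-2}\sin^2\psi$ average to $F/\Delta^3$, $2G/\Delta^3$ and $1/[\Delta(F+\Delta)]$, respectively.

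As a check, for $\beta\to0$ the result for $f=u$ becomes
\begin{equation}
\kappa\,\frac{dm^2}{m^2}\,dx\,d\xi\;\frac{3(1-\xi)^2+3(1-x)^2\xi^2}x\,.
\end{equation}
This is the usual splitting function for transverse bosons~\cite{CHT} multiplied by their decay distributions.

\section{Bound on the likelihood ratio}
\label{sec:b}

It suffices to consider $(40\text{ GeV}/m_t)^2\le\mu\le e_b$, where $0.27<\beta^2<4.05$.

\emph{Signal.} We have $C^2\ge4e_be_\ell z\bar z$ and $e_be_\ell-\mu=y(e_b-\mu)$, hence $Y\ge\mu C^2/(e_be_\ell)$. In addition, $Y$ is a quadratic polynomial in $z$ with minimum $4\mu y(e_b-\mu)/(1-\mu)^2$. Applying the first bound to $Y^{1/2}$ and the second to $Y$ in (\ref{ec:rt}),
\begin{equation}
\rho_t\le\frac{3\sqrt{e_b}}{2yN}\sqrt\mu\,(\mu+y)^{3/2}(1-\mu)^2\,.
\label{ec:up}
\end{equation}

\emph{Background.} Write $D=M|1-\tau e^{i\psi}|^2$, with $M=(F+\Delta)/2\le F$ and $0\le\tau=G/M<1$. For $f=u$, expand $e^{-2i\psi}Q_u/(1-\tau e^{-i\psi})^2$ in powers of $e^{-i\psi}$. The constant term is $q_2$, so Parseval's identity gives
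\begin{equation}
F^2I_u\ge q_2^2\ge r^2(z+r)^2\,.
\end{equation}
For $f=d$, the first two coefficients of $-Q_d/(1-\tau e^{i\psi})^2$ are $q_0$ and $q_1+2\tau q_0\ge q_1$. Hence
\begin{equation}
F^2I_d\ge z^2(1+r)^2+\beta^2\bar zr\ge\frac{(z+r)^2}{1+\bar zr/\beta^2}\,,
\end{equation}
where the last step is the Cauchy--Schwarz inequality applied to $z+r=z(1+r)+\bar zr$.

Change variables to $\eta=1/(1+r)$, for which $\eta F=1+(\beta^2-\bar z)\eta$. Jensen's inequality with the weight $12\eta(1-\eta)^2$, for which $\langle\eta\rangle=2/5$, gives
\begin{equation}
\rho_u\ge\int_0^1\frac{3\eta(1-\eta)^2\,d\eta}{[1+(\beta^2-\bar z)\eta]^2}\ge\frac1{4(1+\frac25\beta^2)^2}\,.
\label{ec:low}
\end{equation}
For $f=d$ the weight is $4\eta^3$, with $\langle\eta\rangle=4/5$ and $\langle r\rangle=1/3$. The function $1/(ab^2)$ is convex for positive $a$, $b$, so
\begin{equation}
\rho_d\ge\frac{3/4}{\big(1+\frac{\bar z}{3\beta^2}\big)\big[1+\frac45(\beta^2-\bar z)\big]^2}\ge\frac{3/4}{(1+\frac45\beta^2)^2}\,.
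\end{equation}
The last step holds because the denominator decreases with $\bar z$ when $\beta^2\ge1/4$. For $\beta^2<6.8$ this bound is larger than the one in (\ref{ec:low}), which therefore holds for both quark types.

\emph{Ratio.} Dividing (\ref{ec:up}) by (\ref{ec:low}),
\begin{equation}
\frac{\rho_t}{\rho_f}\le27.81\Big(1+\frac y\mu\Big)^{3/2}\Big(\mu+\frac{2y}5\Big)^2(1-\mu)^2\,.
\end{equation}
The stationary points of the right-hand side solve the cubic equation
$$4\mu(\mu+y)\big(1-\tfrac25y-2\mu\big)=3y\big(\mu+\tfrac25y\big)(1-\mu)\,.$$
Its positive roots are a minimum at $\mu=0.141$ and a maximum at $\mu=0.331$, where the function equals 4.63. At the lower endpoint, $m=40$ GeV, it equals 5.57. This proves (\ref{ec:L}).

\end{document}
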